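\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage{indentfirst}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Bijection from\\ $r$-Shi Regions to Rooted $r$-Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fu, Wang and Zhu proved that the minimal positive entries in the column slices of a cubic matrix give a bijection from the regions of the $r$-Shi arrangement to $O$-rooted labeled $r$-trees. We give a short, self-contained proof. Once the coordinates are extended by $x_{a+n}=x_a-1$, their map records the next larger value among the following $rn$ terms. Injectivity then follows from one minimal counterexample, and surjectivity from an explicit point of each region, written in terms of sums of powers of two. No enumeration formula is used, so this supplies the direct proof of surjectivity that they asked for. A direct proof of their bijection for the $r$-Catalan arrangement is also included.
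\end{abstract}

\section{Concepts and Background}

The purpose of this paper is to simplify the proof of the main theorem of Fu, Wang and Zhu \cite{FWZ}, a bijection from regions of the $r$-Shi arrangement to $O$-rooted labeled $r$-trees. Throughout, $r$ and $n$ are positive integers and $[n]=\{1,\ldots,n\}$.

The {\bf regions} of a finite set $\mathcal A$ of hyperplanes in $\mathbb R^n$ are the components of the complement of their union, and they form a set $\mathcal R(\mathcal A)$. Two points of the complement share a region exactly when they lie on the same side of every hyperplane. We consider the {\bf $r$-Shi arrangement} and the {\bf $r$-Catalan arrangement},
\begin{align*}
\mathcal S_n^r&:\quad x_i-x_j=m, \qquad 1\le i<j\le n,\quad m\in\mathbb Z,\quad -r<m\le r,\\
\mathcal C_n^r&:\quad x_i-x_j=m, \qquad 1\le i<j\le n,\quad m\in\mathbb Z,\quad -r\le m\le r.
\end{align*}

Fix disjoint vertex sets $O=\{o_1,\ldots,o_r\}$ and $V=\{v_1,\ldots,v_n\}$. To {\bf attach} a new vertex to an $r$-clique of a graph is to join it to the $r$ vertices of that clique and to no others. An {\bf $O$-rooted labeled $r$-tree} is a graph obtained from the complete graph on $O$ by attaching the vertices of $V$ to $r$-cliques, one at a time and in any order. Let $\mathcal T_n^r$ be the set of these graphs. Both $\mathcal R(\mathcal S_n^r)$ and $\mathcal T_n^r$ are known to have $(rn+1)^{n-1}$ elements; see \cite{Shi,Stanley98} for the former and \cite{BP,Foata} for the latter.

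The regions of $\mathcal S_n^r$ have many bijective encodings, among them the Pak--Stanley labeling \cite{Stanley98} and the bijections of Athanasiadis and Linusson \cite{AL} and of Bernardi \cite{Bernardi}. Recent extensions appear in \cite{BG,BPR}. These works treat other maps. For the map $\mathcal R(\mathcal S_n^r)\to\mathcal T_n^r$ of \cite{FWZ}, the only earlier proof we know is the original one. It prepares three structural propositions on $r$-trees, six linear identities and a four-case sign lemma, and proves injectivity by nested inductions. Surjectivity is then deduced from the two enumeration formulas, and finding a direct argument is left open in \cite[Section 4]{FWZ}.

Our proof relies on none of these results, but several of its ingredients have earlier sources. Indexing coordinates by all integers is standard for the affine symmetric group; in particular, Gorsky, Mazin and Vazirani \cite{GMV} describe $\mathcal S_n^r$ as the hyperplanes of height less than $rn$ in the affine braid arrangement. The step in Proposition \ref{injective} that replaces an index by its successor is a case-free form of the sign lemma \cite[Lemma 4.3]{FWZ}. Coding $r$-trees by trees with labeled edges is a known device (compare the characteristic trees of \cite{CFP}), as is comparing finite sets by their binary expansions. What we add is the reading of the map of \cite{FWZ} as a successor function on $\mathbb Z$, the resulting short proof of injectivity, and the formula for the inverse.

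\section{Main Results}

Section 2.1 states the theorem on $r$-Shi regions together with its inverse; the proofs occupy Sections 3 and 4. Section 2.2 states and proves the companion theorem on $r$-Catalan regions.

\subsection{The bijection $\mathcal R(\mathcal S_n^r)\to\mathcal T_n^r$}

An {\bf $r$-colored forest} $\varphi=(p,q)$ on $V$ is a rooted forest with vertex set $V$ whose edges carry colors from $[r]$. We write $p_j=0$ if $v_j$ is a root. Otherwise $v_{p_j}$ is the parent of $v_j$, and $q_j$ is the color of the edge between them. A {\bf leaf} is a vertex without children, possibly a root. Let $\mathcal F_n^r$ be the set of $r$-colored forests on $V$.

For $\bm x\in\mathbb R^n$, the {\bf cubic matrix} of \cite{FWZ} has the entries
\[
c_{ijk}(\bm x)=
\begin{cases}
x_i-x_j-k, & i<j,\\
0, & i=j,\\
x_i-x_j-k+1, & i>j,
\end{cases}
\qquad i,j\in[n],\ k\in[r].
\]
Fixing $j$ gives the {\bf $j$-th column slice}. The hyperplanes of $\mathcal S_n^r$ are precisely those given by $c_{ijk}=0$ with $i\ne j$. We split the construction of \cite[Definition 2.1]{FWZ} into two steps.

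\begin{definition}\label{def}
(i) Let $\bm x$ lie in a region of $\mathcal S_n^r$. Put $p_j=0$ if the $j$-th column slice has no positive entry. Otherwise let $(p_j,q_j)$ be the position $(i,k)$ of its least positive entry. Write $\varphi_{\bm x}=(p,q)$.

(ii) For an $r$-colored forest $\varphi=(p,q)$, define $r$-tuples $f(v_j)$ from the roots down. If $p_j=0$, then $f(v_j)=(o_1,\ldots,o_r)$. Otherwise $f(v_j)$ is obtained from $f(v_{p_j})$ by deleting its $q_j$-th entry and appending $v_{p_j}$. Let $F(v_j)$ be the set of entries of $f(v_j)$. The graph $T(\varphi)$ is the union of the complete graphs on $O$ and on the sets $F(v_j)\cup\{v_j\}$.
\end{definition}

The following is the main theorem of \cite{FWZ}, where $T(\varphi_{\bm x})$ is denoted by $T_{\bm x}$.

\begin{theorem}[{\cite[Theorem 2.2]{FWZ}}]\label{main}
For all positive integers $r$ and $n$, the rule
\[
\Psi_n^r(\Delta)=T(\varphi_{\bm x}),\qquad \bm x\in\Delta,
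\]
is well defined and gives a bijection $\Psi_n^r:\mathcal R(\mathcal S_n^r)\to\mathcal T_n^r$.
\end{theorem}

The proof also produces the inverse. For $a\in\mathbb Z$, let $\langle a;i,k\rangle$ be the $k$-th integer greater than $a$ that is congruent to $i$ modulo $n$. The {\bf lift} of $\varphi\in\mathcal F_n^r$ is the map $s:\mathbb Z\to\mathbb Z\cup\{\infty\}$ given, for $j\in[n]$ and $a\equiv j\pmod n$, by
\begin{equation}\label{lift}
s(a)=\begin{cases}
\langle a;p_j,q_j\rangle, & p_j\neq0,\\
\infty, & p_j=0.
\end{cases}
\end{equation}
It satisfies $s(a)>a$ and $s(a+n)=s(a)+n$, and it determines $\varphi$. Modulo $n$, the sequence $a,s(a),s^2(a),\ldots$ follows the path from $v_j$ to its root, so it reaches $\infty$ after a finite number $d(a)$ of steps. Define
\begin{equation}\label{weight}
w(a)=2^a+2^{s(a)}+\cdots+2^{s^{d(a)-1}(a)}.
\end{equation}

\begin{theorem}\label{inverse}
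For every $\varphi\in\mathcal F_n^r$, the region sent to $T(\varphi)$ by $\Psi_n^r$ contains the point
\[
-\frac1n\bigl(\log_2w(1),\ldots,\log_2w(n)\bigr).
\]
\end{theorem}

Thus, for each hyperplane $x_i-x_j=m$ of $\mathcal S_n^r$, this region lies on the side $x_i-x_j>m$ if and only if $w(j)>2^{mn}w(i)$.

\subsection{The bijection $\mathcal R(\mathcal C_n^r)\to\mathfrak S_n\times\mathcal D_n^r$}

We identify an {\bf $r$-Dyck path} of length $n$ with its height sequence, an integer sequence $0\le h_1\le\cdots\le h_n$ with $h_j\le r(j-1)$ for all $j$. Let $\mathcal D_n^r$ be the set of these sequences. For a point $\bm x$ in a region $\Delta$ of $\mathcal C_n^r$, define $\pi\in\mathfrak S_n$ by $x_{\pi(1)}>\cdots>x_{\pi(n)}$, and put
\[
h_j=\#\{(i,k)\in[n]\times[r]\mid x_{\pi(i)}-k>x_{\pi(j)}\}.
\]
Both $\pi$ and $\bm h=(h_1,\ldots,h_n)$ depend only on $\Delta$.

\begin{theorem}[{\cite[Theorem 2.6]{FWZ}}]\label{catalan}
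The map $\Delta\mapsto(\pi,\bm h)$ is a bijection from $\mathcal R(\mathcal C_n^r)$ to $\mathfrak S_n\times\mathcal D_n^r$.
\end{theorem}

This too is proved in \cite{FWZ} by injectivity and counting. The familiar idea of ordering the shifted coordinates (see \cite[Section 8.1]{Bernardi}) gives it directly.

\begin{proof}
The arrangement is invariant under permuting coordinates, so it suffices to treat the {\bf dominant} regions, where $x_1>\cdots>x_n$. On these, only indices $i<j$ contribute to $h_j$. We use induction on $n$, the case $n=1$ being trivial.

Let $\Delta'$ be a dominant region of $\mathcal C_{n-1}^r$ with sequence $(h_1,\ldots,h_{n-1})$, and take any $\bm x'=(x_1,\ldots,x_{n-1})\in\Delta'$. The $r(n-1)$ numbers $x_i-k$, with $i\in[n-1]$ and $k\in[r]$, are distinct and their order depends only on $\Delta'$. None of them equals $x_{n-1}$, and exactly $h_{n-1}$ exceed it. The point $(\bm x',x_n)$ lies in a dominant region if and only if $x_n<x_{n-1}$ and $x_n$ is not one of these numbers. That region is determined by $\Delta'$ and $h_n$, since the numbers exceeding $x_n$ are the $h_n$ largest ones. As $x_n$ decreases from $x_{n-1}$, the values taken by $h_n$ are exactly $h_{n-1},h_{n-1}+1,\ldots,r(n-1)$. So the dominant regions lying over $\Delta'$ correspond bijectively to the extensions of $(h_1,\ldots,h_{n-1})$ to a member of $\mathcal D_n^r$.
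\end{proof}

\section{$O$-Rooted Labeled $r$-Trees and Colored Forests}

This section deals with the second step of Definition \ref{def}. For the induction we let $V$ be any finite set of labeled vertices, possibly empty.

\begin{proposition}\label{trees}
The map $\varphi\mapsto T(\varphi)$ is a bijection $\mathcal F_n^r\to\mathcal T_n^r$.
\end{proposition}

\begin{proof}
Let $K(i,k)$ be the set obtained from $F(v_i)$ by replacing the $k$-th entry of $f(v_i)$ with $v_i$. Thus $F(v_j)=O$ if $p_j=0$, and $F(v_j)=K(p_j,q_j)$ otherwise. We claim:
\begin{quote}
$T(\varphi)$ is an $O$-rooted labeled $r$-tree, and its $r$-cliques are listed without repetition by $O$ and the sets $K(i,k)$ with $v_i\in V$, $k\in[r]$.
\end{quote}
This is clear for $V=\emptyset$. Otherwise delete a leaf $v_j$ from $\varphi$ to get $\varphi'$; the other tuples $f(v_i)$ do not change. By induction $F(v_j)$ is an $r$-clique of $T(\varphi')$, and $T(\varphi)$ arises by attaching $v_j$ to it. The new $r$-cliques are those containing $v_j$, namely the $r$ distinct sets $K(j,k)$. The claim follows.

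By the claim, the ways of adding a leaf $v_j$ to a colored forest $\varphi'$ correspond bijectively to the ways of attaching $v_j$ to an $r$-clique of $T(\varphi')$. Every $r$-tree is built by such attachments, so the map is surjective.

The neighbors of $v_j$ in $T(\varphi)$ are the $r$ members of $F(v_j)$ and the vertices $v_i$ with $v_j\in F(v_i)$. The set $F(v_i)\cap V$ consists of proper ancestors of $v_i$ and includes the parent, if there is one. Hence $v_j$ is a leaf of $\varphi$ if and only if it has degree $r$ in $T(\varphi)$. Two colored forests on $V\ne\emptyset$ with the same graph therefore share a leaf $v_j$. By induction they agree once $v_j$ is deleted. Since $v_j$ is attached to the same clique in both, they are equal.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{inverse}}

It remains to show that $\bm x\mapsto\varphi_{\bm x}$ induces a bijection $\mathcal R(\mathcal S_n^r)\to\mathcal F_n^r$. Extend each $\bm x\in\mathbb R^n$ to a sequence $(x_a)_{a\in\mathbb Z}$ by
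\[
x_{a+n}=x_a-1 .
\]
Call two distinct integers {\bf close} if they differ by at most $rn$, and let $W(a)=\{a+1,\ldots,a+rn\}$. Any two distinct members of $W(a)$ are close.

For $j\in[n]$, the integers $\langle j;i,k\rangle$ with $(i,k)\in[n]\times[r]$ run through $W(j)$ once each. We have $\langle j;i,k\rangle=i+kn$ if $i\le j$, and $\langle j;i,k\rangle=i+(k-1)n$ if $i>j$. Therefore
\begin{equation}\label{column}
x_{\langle j;i,k\rangle}-x_j=
\begin{cases}
c_{ijk}(\bm x), & i\ne j,\\
-k, & i=j.
\end{cases}
\end{equation}
A difference $x_b-x_a$ does not change when $n$ is added to both indices. So \eqref{column} describes the regions of $\mathcal S_n^r$ as follows.
\begin{itemize}
\item[(R)] A point $\bm x$ lies in a region if and only if $x_a\neq x_b$ for all close $a,b$. Two such points lie in the same region if and only if they order every close pair in the same way.
\end{itemize}
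For $\bm x$ in a region, define the {\bf successor} $s_{\bm x}(a)$ to be the index $b\in W(a)$ for which $x_b$ is least subject to $x_b>x_a$. If there is no such index, put $s_{\bm x}(a)=\infty$.

\begin{lemma}\label{welldefined}
For $\bm x$ in a region $\Delta$, the pair $\varphi_{\bm x}$ is a well-defined $r$-colored forest that depends only on $\Delta$. Its lift is $s_{\bm x}$.
\end{lemma}

\begin{proof}
The definition of $s_{\bm x}(a)$ compares only close pairs. By (R), the successor is unique and depends only on $\Delta$. By \eqref{column}, the positive entries of the $j$-th column slice are the positive differences $x_b-x_j$ with $b\in W(j)$. So $s_{\bm x}(j)=\infty$ if $p_j=0$; otherwise the least positive entry has a unique position, determined by $s_{\bm x}(j)=\langle j;p_j,q_j\rangle$. In the latter case $x_{p_j}-x_j\ge c_{p_jjq_j}(\bm x)>0$, so $j\mapsto p_j$ has no cycle and $\varphi_{\bm x}$ is a forest. Finally, $s_{\bm x}(a+n)=s_{\bm x}(a)+n$, so $s_{\bm x}$ satisfies \eqref{lift} for all $a$.
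\end{proof}

\begin{proposition}\label{injective}
If $\varphi_{\bm x}=\varphi_{\bm y}$, then $\bm x$ and $\bm y$ lie in the same region.
\end{proposition}

\begin{proof}
Let $s=s_{\bm x}=s_{\bm y}$ be the common lift. Suppose that $\bm x$ and $\bm y$ order some close pair $a<b$ differently, and choose such a pair with $d(a)+d(b)$ minimal. Exchanging $\bm x$ and $\bm y$ if necessary, assume $x_a<x_b$ and $y_b<y_a$. Since $b\in W(a)$ and $x_b>x_a$, the successor $c=s(a)$ is finite, and
\[
x_c\le x_b,\qquad y_b<y_a<y_c .
\]
So $b$ and $c$ are distinct members of $W(a)$, hence close, and $\bm x$ and $\bm y$ order them differently. As $d(c)=d(a)-1$, this contradicts minimality. Now apply (R).
\end{proof}

\begin{proposition}\label{surjective}
Let $\varphi\in\mathcal F_n^r$, let $w$ be given by \eqref{weight}, and put $x_a=-\frac1n\log_2w(a)$ for $a\in\mathbb Z$. Then $\bm x=(x_1,\ldots,x_n)$ lies in a region, and $\varphi_{\bm x}=\varphi$.
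\end{proposition}

\begin{proof}
Let $s$ be the lift of $\varphi$. Since $w(a+n)=2^nw(a)$, we have $x_{a+n}=x_a-1$, so $(x_a)$ is the extension of $\bm x$. Each $w(a)$ is an odd multiple of $2^a$. Hence the $x_a$ are all distinct, and $\bm x$ lies in a region by (R).

With the convention $w(\infty)=0$, we have $w(a)=w(s(a))+2^a$. For $b>a$, both $w(b)$ and $w(s(a))$ are integer multiples of $2^{a+1}$, so
\[
w(b)<w(a)\iff w(b)\le w(s(a)).
\]
If $s(a)=\infty$, the right side never holds, so no $b>a$ has $x_b>x_a$. Otherwise $s(a)\in W(a)$, and for $b>a$ we have $x_b>x_a$ exactly when $x_b\ge x_{s(a)}$. In both cases $s_{\bm x}(a)=s(a)$. Thus $\varphi_{\bm x}$ and $\varphi$ have the same lift, and they are equal.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{inverse}]
The map $\Delta\mapsto\varphi_{\bm x}$ from $\mathcal R(\mathcal S_n^r)$ to $\mathcal F_n^r$ is well defined by Lemma \ref{welldefined}, injective by Proposition \ref{injective}, and surjective by Proposition \ref{surjective}. Its composite with the bijection of Proposition \ref{trees} is $\Psi_n^r$. The point in Theorem \ref{inverse} is the one constructed in Proposition \ref{surjective}.
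\end{proof}

\begin{remark}
The Pak--Stanley label $(\lambda_1,\ldots,\lambda_n)$ of a region counts, for each $i$, the pairs $(j,k)$ with $c_{ijk}>0$. It is a bijection onto the $r$-parking functions of length $n$; see \cite{Stanley98} and \cite[Theorem 2.4]{FWZ}. By \eqref{column} and Theorem \ref{inverse}, the region of $T(\varphi)$ has the label
\[
\lambda_i=\#\{a\in\mathbb Z\mid i-rn\le a<i,\ w(a)>w(i)\}.
\]
This makes explicit the bijection from $r$-trees to $r$-parking functions considered in \cite[Remark 2.5]{FWZ}.
\end{remark}

\begin{example}
Let $n=3$ and $r=2$. Form $T$ by attaching $v_2$ to $\{o_1,o_2\}$, then $v_3$ to $\{o_2,v_2\}$, and then $v_1$ to $\{o_2,v_3\}$. Its colored forest has
\[
p_2=0,\qquad (p_3,q_3)=(2,1),\qquad (p_1,q_1)=(3,2).
\]
The lift sends $1\mapsto6\mapsto8\mapsto\infty$, $2\mapsto\infty$ and $3\mapsto5\mapsto\infty$. Hence $w(1)=322$, $w(2)=4$ and $w(3)=40$. Since $w(1)>2^3w(3)$ and $2^3w(2)<w(3)<2^6w(2)$, the region of $T$ is
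\[
\Delta=\{\bm x\in\mathbb R^3\mid x_3-x_1>1,\ 1<x_2-x_3<2\}.
\]
Conversely, let $\bm x\in\Delta$. The least positive entry of the first column slice is $c_{312}=x_3-x_1-1$. The second slice has no positive entry, and the only positive entry of the third is $c_{231}=x_2-x_3-1$. This recovers the forest, and with it $T$.
\end{example}

\end{document}
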